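\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\modu}{\mathsf{mod}\,}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{Torsion pairs and descent for mutation-acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quiver which is mutation equivalent to an acyclic quiver can be transformed into it by mutations none of which increases the largest arrow multiplicity. The mutations are selected using the torsion pair attached to a seed, and their effect is estimated in the root system of the Weyl group. This proves the height conjecture of Armstrong-Williams, Hirst, Jackson and Lee, which concerns quivers with four vertices, in a stronger form and for any number of vertices.
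\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quiver mutation is the combinatorial operation underlying cluster algebras \cite{FZ}. The quivers which can be mutated to a quiver without oriented cycles are called \emph{mutation-acyclic}. Their cluster algebras are closely tied to the representation theory of path algebras and to Weyl groups \cite{IT,ST,Se}. Nevertheless, little is known about the mutation sequences which lead from such a quiver to an acyclic one.

To be more precise, define the \emph{height} $\hgt(R)$ of a quiver $R$ to be the largest number of arrows between two of its vertices. One would like to reach an acyclic quiver by a descent, that is, without ever raising the height. For three vertices, a descent algorithm was given in \cite{ABBS}. For more vertices, there is the following result under an assumption on the multiplicities.

\begin{theorem}\cite[Corollary 3.5 and Remark 3.6]{FT}, \cite{W}\label{intro-FT}
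Let $Q$ be an acyclic quiver with at least two arrows between any two vertices. Any quiver mutation equivalent to $Q$ can be made acyclic by mutations which increase no arrow multiplicity.
\end{theorem}

In this situation the Weyl group has no braid relations. Without the assumption, the conclusion is false already in Dynkin type (Example \ref{exam sharp}). Moreover, the long mutation cycles of Fomin and Neville \cite{FN} are an obstacle to descent methods for general quivers with four vertices. For mutation-acyclic quivers with four vertices, the following bound was recently obtained by a computer-assisted case analysis.

\begin{theorem}\cite[Theorem 1.1]{AHJL}\label{intro-AHJL}
Let $R$ be a mutation-acyclic quiver with four vertices, and let $m(R)$ be its Markov invariant. Then $R$ can be mutated to an acyclic quiver through quivers of height at most $\max\{\hgt(R),m(R)\}$.
\end{theorem}

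The authors of \cite{AHJL} conjecture that the term $m(R)$ can be omitted, and they verify this when $\hgt(R)\leq 3$. This paper is concerned with their conjecture, which is the case of four vertices of part (a) below.

\begin{question}\label{question}
Let $R$ be a mutation-acyclic quiver.
\begin{itemize}
\item[(a)] Can $R$ be mutated to an acyclic quiver through quivers of height at most $\hgt(R)$?
\item[(b)] Can this be done so that no single step increases the height?
\end{itemize}
\end{question}

Our answer uses a local condition on a mutation.

\begin{defi}\label{def nonexp}
The mutation of a quiver at a vertex $k$ is \emph{non-expanding} if it does not increase the height of any full subquiver containing $k$.
\end{defi}

The main result answers both parts of Question \ref{question} affirmatively.

\begin{theorem}\label{intro-main}
Let $Q$ be an acyclic quiver and let $R$ be mutation equivalent to $Q$. Then there is a sequence of non-expanding mutations
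$$R=R_0,\ R_1,\ \dots,\ R_N\cong Q.$$
In particular, $\hgt(R_0)\geq\hgt(R_1)\geq\dots\geq\hgt(R_N)$.
\end{theorem}

The sequence is given by an explicit rule in terms of $c$-vectors (Definition \ref{def rule}), and the $c$-vectors do not grow along it either (Theorem \ref{main}). Theorem \ref{intro-FT} is a special case (Remark \ref{remk FT}). We also obtain the following statement, which is analogous to Whitehead's peak reduction for free groups.

\begin{cor}\label{intro-cor}
Let $R$ and $R'$ be mutation equivalent, mutation-acyclic quivers with $n$ vertices and of height at most $h$. Then $R$ can be mutated to a quiver isomorphic to $R'$ through quivers of height at most $h$, in fewer than $(2h+1)^{\binom n2}$ steps.
\end{cor}

Soukup suggested that mutation equivalent quivers might always be joined by a sequence of controlled length \cite[Section 4]{So}. Corollary \ref{intro-cor} gives such a bound for mutation-acyclic quivers. Its conclusion fails for general quivers (Example \ref{exam sharp}).

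The proof has a parallel in the work of Mizuno and Thomas \cite{MT}. They restrict a torsion pair from the preprojective algebra to the path algebra and read the result in the Weyl group, and they show that the cofinite torsion pairs are those given by sortable elements below a power of the Coxeter element. A similar picture appears here one level further down. A seed gives a torsion pair for the path algebra, which is in general neither finite nor cofinite. However, a multiple arrow from a green vertex to a red vertex determines a subcategory of rank two, and the restriction of the torsion pair to it is either cofinite or finite. The alternative tells us at which end of the arrow to mutate (Remark \ref{remk MT}). The main point is that the instructions given by different arrows are compatible, because they come from a single torsion pair (Lemma \ref{torsion inequality}).

We also rely on the description of $c$-vectors by Speyer and Thomas \cite{ST}. Shortening an exceptional sequence by means of injective and surjective maps is an idea of Crawley-Boevey and Ringel \cite{CB,R}. Their moves replace one module at a time, whereas a mutation replaces several modules at once, and we have to control the arrows which it creates.

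\medskip
\textbf{Notation.}
Quivers are finite and have no loops or $2$-cycles. We fix an algebraically closed field $K$. For an acyclic quiver $Q$, we identify $\modu KQ$ with the category of finite dimensional representations of $Q$. For $\alpha,\beta\in\ZZ^n$, we write $\alpha>\beta$ if $\alpha-\beta$ is non-zero and has non-negative coordinates. We put $[a]_+=\max\{a,0\}$, and $\delta_{ij}$ is the Kronecker delta.

\section{Background}

We fix an acyclic quiver $Q$ with vertices $1,\dots,n$.

\subsection{Quiver mutation}

A quiver $R$ is encoded by the skew-symmetric matrix $(b_{ij})$, where $b_{ij}$ is the number of arrows from $i$ to $j$ minus the number of arrows from $j$ to $i$. We call $w_{ij}:=|b_{ij}|$ the \emph{weight} of the pair $i,j$. By an \emph{arrow} $i\to j$ we will mean a pair with $b_{ij}>0$, and we call it \emph{multiple} if $b_{ij}\geq2$.

The \emph{mutation} at $k$ replaces $b_{ij}$ by $b_{ij}+b_{ik}b_{kj}$ for every path $i\to k\to j$, and reverses the arrows at $k$. We use primes for the data after a mutation. Only the weights between the two ends of such a path can change. Hence the mutation is non-expanding if and only if
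\begin{equation}\label{nonexp}
w'_{ij}\leq\max\{w_{ij},w_{ik},w_{kj}\}\quad\text{for every path }i\to k\to j.
\end{equation}
Two quivers are \emph{mutation equivalent} if a sequence of mutations takes one to a quiver isomorphic to the other.

\subsection{Root systems}

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\ZZ^n$. The Euler form of $Q$ is the bilinear form on $\ZZ^n$ satisfying
$$\langle\dimv M,\dimv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).$$
We put $(\alpha,\beta):=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. The matrix of this symmetric form is a generalized Cartan matrix, and we consider its Kac--Moody root system and Weyl group $W$. Every root is positive or negative. A real root $\beta$ satisfies $(\beta,\beta)=2$ and defines the reflection $s_\beta(\alpha)=\alpha-(\alpha,\beta)\beta$ in $W$. Let $Z$ be the set of positive imaginary roots.

\begin{prop}\cite[Propositions 5.1 and 5.2]{K}\label{kac}
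\begin{itemize}
\item[(a)] If $\alpha\neq\beta$ are real roots with $(\alpha,\beta)>0$, then $\alpha-\beta$ is a root.
\item[(b)] A root $\gamma$ is imaginary if and only if $(\gamma,\gamma)\leq0$.
\item[(c)] The set $Z$ is stable under $W$, and each $W$-orbit in $Z$ contains an element $z$ with $(z,\alpha_i)\leq0$ for all $i$.
\end{itemize}
\end{prop}

Since the form is $W$-invariant, part (c) implies that
\begin{equation}\label{ZZ}
(z,z')\leq0\quad\text{for all }z,z'\in Z.
\end{equation}

\subsection{Seeds and $c$-vectors}

A \emph{seed} consists of a quiver on $\{1,\dots,n\}$ together with vectors $c_1,\dots,c_n\in\ZZ^n$, called its \emph{$c$-vectors}. The seeds are obtained by repeated mutation from the initial seed, which consists of $Q$ and $\alpha_1,\dots,\alpha_n$. Each $c$-vector is a real root \cite[Theorem 1.4]{ST}. We write $c_i=\varepsilon_i\beta_i$, where $\beta_i$ is a positive root and $\varepsilon_i=\pm1$. The vertex $i$ is \emph{green} if $\varepsilon_i=1$ and \emph{red} otherwise. The mutation at $k$ acts on the $c$-vectors by
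\begin{equation}\label{cmut}
c_k'=-c_k,\qquad c_i'=c_i+[\varepsilon_kb_{ki}]_+\,c_k\quad(i\neq k).
\end{equation}

We call a neighbour $i$ of $k$ \emph{moving} if $\varepsilon_kb_{ki}>0$, and \emph{fixed} otherwise. Thus the moving neighbours of a green vertex are the ends of the arrows leaving it, and those of a red vertex are the starts of the arrows entering it.

A seed with no red vertex is the initial seed, up to renumbering the vertices \cite[Proposition 2.10]{BDP}.

\subsection{Seeds and torsion pairs}

Speyer and Thomas describe the seeds by noncrossing exceptional sequences in the derived category. We state the part of their result that we need in terms of modules.

\begin{theorem}\cite[Theorems 1.1 and 1.4]{ST}\label{ST}
For each seed there are indecomposable modules $M_1,\dots,M_n\in\modu KQ$ without self-extensions, with $\dimv M_i=\beta_i$, such that the following hold.
\begin{itemize}
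\item[(a)] The vertices can be ordered, with the green ones first, so that $\Hom(M_j,M_i)=0=\Ext^1(M_j,M_i)$ whenever $j$ comes after $i$.
\item[(b)] If $i\neq j$ have the same colour, then $\Hom(M_i,M_j)=0$.
\item[(c)] We have $b_{ij}=\langle c_j,c_i\rangle-\langle c_i,c_j\rangle$.
\end{itemize}
\end{theorem}

Let $\TT$ be the smallest torsion class containing the modules $M_x$ with $x$ red, and let $(\TT,\FF)$ be the corresponding torsion pair. By (a), the modules $M_y$ with $y$ green belong to $\FF$.

We call an arrow from a green vertex to a red vertex a \emph{forward arrow}. The theorem has the following consequences. Part (c) is the sign rule of Seven \cite{Se}.

\begin{cor}\label{pairings}
\begin{itemize}
\item[(a)] If $i\neq j$ have the same colour, then
$$-\langle\beta_i,\beta_j\rangle=\dim\Ext^1(M_i,M_j)=[b_{ij}]_+.$$
The full subquiver on the vertices of either colour is acyclic.
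\item[(b)] If $y$ is green and $x$ is red, then $\langle\beta_x,\beta_y\rangle=0$ and $\langle\beta_y,\beta_x\rangle=b_{yx}$.
\item[(c)] For $i\neq j$, we have $(\beta_i,\beta_j)=w_{ij}$ if $i$ and $j$ are joined by a forward arrow, and $(\beta_i,\beta_j)=-w_{ij}$ otherwise.
\end{itemize}
\end{cor}

\begin{proof}
For vertices of the same colour, Theorem \ref{ST} (b) and (c) give
$$b_{ij}=\dim\Ext^1(M_i,M_j)-\dim\Ext^1(M_j,M_i).$$
By Theorem \ref{ST} (a), the group $\Ext^1(M_i,M_j)$ can be non-zero only if $i$ comes before $j$. This proves (a). Part (b) follows from Theorem \ref{ST} (a) and (c), since $c_y=\beta_y$ and $c_x=-\beta_x$. Part (c) follows from (a) and (b).
\end{proof}

A \emph{red source} is a red vertex which receives no arrow from a red vertex. A \emph{green sink} is a green vertex which sends no arrow to a green vertex. By Corollary \ref{pairings} (a), a seed with a red vertex has a red source.

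Finally, we will use the following lemma of Happel and Ringel.

\begin{lemm}\cite[Lemma 4.1]{HR}\label{HR}
Let $M,N\in\modu KQ$ be indecomposable with $\Ext^1(N,M)=0$. Then every non-zero map $M\to N$ is injective or surjective.
\end{lemm}

\section{A representation-theoretic choice of mutation}

In this section we fix a seed having at least one red vertex, and we choose the vertex at which to mutate.

Let $y\to x$ be a forward arrow. By Corollary \ref{pairings} (b), there is a non-zero map $M_y\to M_x$. It is injective or surjective by Theorem \ref{ST} (a) and Lemma \ref{HR}, and it is not bijective because $\Hom(M_x,M_y)=0$. Accordingly, we call the arrow \emph{injective} if $\beta_y<\beta_x$ and \emph{surjective} if $\beta_y>\beta_x$. Every forward arrow is of exactly one of these two kinds.

\begin{defi}\label{def rule}
A forward arrow $y\to p$ is \emph{critical} if it is injective and, in addition, it is multiple or $p$ is not a red source. A vertex $k$ is a \emph{pivot} if one of the following holds.
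\begin{itemize}
\item[(P1)] The vertex $k$ is the start of a critical arrow.
\item[(P2)] The seed has no critical arrow, and $k$ is a red source.
\end{itemize}
\end{defi}

Our seed has a pivot, since it has a red source. The aim of this section is the following result.

\begin{prop}\label{pivot}
Let $k$ be a pivot and let $i$ be a moving neighbour of $k$.
\begin{itemize}
\item[(a)] The vertices $i$ and $k$ are joined by a forward arrow. If it is multiple, then $\beta_i>\beta_k$.
\item[(b)] We have $(\beta_i,\beta_l)\leq0$ for every fixed neighbour $l$ of $k$.
\end{itemize}
\end{prop}

The proof needs two lemmas. The first one locates the ends of the forward arrows.

\begin{lemm}\label{ends}
Let $y\to x$ be a forward arrow. If it is injective, then $y$ is a green sink. If it is surjective, then $x$ is a red source.
\end{lemm}

\begin{proof}
Since $KQ$ is hereditary, $\Ext^1$ is right exact in both variables. Suppose that $M_y$ embeds in $M_x$, and let $j\neq y$ be green. Then $\Ext^1(M_y,M_j)$ is a quotient of $\Ext^1(M_x,M_j)$, which vanishes by Theorem \ref{ST} (a). By Corollary \ref{pairings} (a), there is no arrow $y\to j$.

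Suppose that $M_y$ maps onto $M_x$, and let $l\neq x$ be red. Then $\Ext^1(M_l,M_x)$ is a quotient of $\Ext^1(M_l,M_y)=0$, so there is no arrow $l\to x$.
\end{proof}

The second lemma compares an injective arrow with a surjective one.

\begin{lemm}\label{torsion inequality}
Let $y\to p$ be an injective forward arrow and let $j\to x$ be a surjective forward arrow. Then
$$b_{yx}\leq\delta_{px}+\delta_{yj}.$$
\end{lemm}

\begin{proof}
Choose exact sequences
$$0\to M_y\to M_p\to U\to0,\qquad 0\to V\to M_j\to M_x\to0.$$
The module $U$ is a quotient of $M_p\in\TT$, and $V$ is a submodule of $M_j\in\FF$. Hence $U\in\TT$ and $V\in\FF$, so that $\Hom(U,V)=0$. Therefore
\begin{align*}
0\geq\langle\dimv U,\dimv V\rangle&=\langle\beta_p-\beta_y,\beta_j-\beta_x\rangle\\
&=\langle\beta_p,\beta_j\rangle-\langle\beta_p,\beta_x\rangle-\langle\beta_y,\beta_j\rangle+\langle\beta_y,\beta_x\rangle.
\end{align*}
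By Corollary \ref{pairings} (b), the first term is zero and the last term is $b_{yx}$. By Corollary \ref{pairings} (a), we have $\langle\beta_p,\beta_x\rangle\leq\delta_{px}$ and $\langle\beta_y,\beta_j\rangle\leq\delta_{yj}$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pivot}]
First assume (P1), and let $k\to p$ be a critical arrow. Then $k$ is green, so we have arrows $l\to k\to i$, where $l$ denotes any fixed neighbour.

(a) By Lemma \ref{ends}, the vertex $k$ is a green sink. Thus $i$ is red and $k\to i$ is a forward arrow. If it is injective, then $\beta_i>\beta_k$. If it is surjective, then $i\neq p$, and Lemma \ref{torsion inequality} applied to $k\to p$ and $k\to i$ gives $b_{ki}\leq1$. So it is not multiple in that case.

(b) Suppose that $(\beta_i,\beta_l)>0$. Since $i$ is red, Corollary \ref{pairings} (c) shows that $l$ is green and that $l\to i$ is a forward arrow. The arrow $l\to k$ shows that $l$ is not a green sink. By Lemma \ref{ends}, the arrow $l\to i$ is surjective and $i$ is a red source. Lemma \ref{torsion inequality}, applied to $k\to p$ and $l\to i$, gives
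$$1\leq b_{ki}\leq\delta_{pi}+\delta_{kl}=\delta_{pi}.$$
Hence $p=i$ is a red source and $b_{kp}=1$. This is impossible, because $k\to p$ is critical.

Next assume (P2). Then $k$ is red, so we have arrows $i\to k\to l$, where $l$ denotes any fixed neighbour.

(a) Since $k$ is a red source, $i$ is green and $i\to k$ is a forward arrow. It is not critical. So if it is multiple, then it is surjective, that is, $\beta_i>\beta_k$.

(b) Suppose that $(\beta_i,\beta_l)>0$. Since $i$ is green, $l$ is red and $i\to l$ is a forward arrow. The arrow $k\to l$ shows that $l$ is not a red source. By Lemma \ref{ends}, the arrow $i\to l$ is injective. It is therefore critical, contrary to (P2).
\end{proof}

\begin{remk}\label{remk MT}
The following description is not needed for the proofs, but it explains the choice of pivot in the language of \cite{MT}. Let $y\to x$ be a forward arrow of weight $m\geq2$. The wide subcategory $\KK$ generated by $M_y$ and $M_x$ is equivalent to the category of representations of the quiver with two vertices and $m$ parallel arrows. The modules $M_y$ and $M_x$ are consecutive in its preprojective component if the arrow is injective, and in its preinjective component otherwise.

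In the first case, $(\TT\cap\KK,\FF\cap\KK)$ is a cofinite torsion pair of $\KK$. It corresponds to a bounded sortable element of the infinite dihedral group, and the mutation at $y$ deletes the last letter of this element. In the second case, $\TT\cap\KK$ is a finite torsion class, and the mutation at $x$ removes one indecomposable module from it.
\end{remk}

\begin{exam}\label{exam triangle}
Let $Q$ have the arrows $1\to2$, $2\to3$ and $1\to3$, each of weight one. Mutating the initial seed at $3,2,1,3$, in this order, gives the arrows $3\to1$, $1\to2$, $3\to2$ and the $c$-vectors
$$c_1=-\alpha_1-\alpha_3,\qquad c_2=-\alpha_2-\alpha_3,\qquad c_3=\alpha_3.$$
The only red source is $1$, and mutating there would create a double arrow. However, the arrow $3\to2$ is critical, so the pivot is the green vertex $3$. After mutating at $3$, all vertices are red. The next pivots are $1,2,3$, and they lead to the initial seed.
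\end{exam}

\section{Combinatorics of imaginary roots}

We now estimate the effect of the mutation at a pivot. We keep the seed of the previous section.

\begin{prop}\label{estimate}
Let $k$ be a pivot.
\begin{itemize}
\item[(a)] The mutation at $k$ is non-expanding.
\item[(b)] Let $i$ be a moving neighbour of $k$. Either $i$ keeps its colour and $\beta_i'<\beta_i$, or $i$ changes its colour and $\beta_i'<\beta_k$.
\end{itemize}
\end{prop}

For multiple arrows, we need a lemma about roots. It is a quantitative form of the relation between the dominance order and the imaginary cone; compare \cite{Fu}.

\begin{lemm}\label{roots}
Let $\alpha>\beta$ be positive real roots with $m:=(\alpha,\beta)\geq2$.
\begin{itemize}
\item[(a)] We have $\alpha>(m-1)\beta$.
\item[(b)] If $\gamma$ is a positive real root with $r:=-(\beta,\gamma)\geq2$, then $(\alpha,\gamma)\leq-mr/2$.
\end{itemize}
\end{lemm}

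\begin{proof}
By Proposition \ref{kac} (a), the vector $u:=\alpha-\beta$ is a positive root. Since $(u,u)=4-2m\leq0$, it belongs to $Z$. Hence
$$s_\beta(u)=\alpha-(m-1)\beta$$
also belongs to $Z$, which proves (a).

Applying Proposition \ref{kac} (a) to $\beta$ and $-\gamma$, we see in the same way that $\beta+\gamma\in Z$. We have $u+s_\beta(u)=2\alpha-m\beta$, and this vector is orthogonal to $\beta$. Thus \eqref{ZZ} gives
$$0\geq(u+s_\beta(u),\beta+\gamma)=(2\alpha-m\beta,\gamma)=2(\alpha,\gamma)+mr,$$
which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Let $i$ be a moving neighbour of $k$, and put $m=w_{ik}$. By Proposition \ref{pivot} (a), the vertices $i$ and $k$ have opposite colours and $(\beta_i,\beta_k)=m$. Hence \eqref{cmut} becomes
\begin{equation}\label{reflected}
c_i'=\varepsilon_i(\beta_i-m\beta_k).
\end{equation}

(a) Every path of length two through $k$ joins a moving neighbour $i$ to a fixed neighbour $l$. Put $r=w_{kl}$. The arrow between $k$ and $l$ ends at $k$ if $k$ is green, and starts at $k$ if $k$ is red. So it is not a forward arrow, and $(\beta_k,\beta_l)=-r$. By Proposition \ref{pivot} (b), we have $(\beta_i,\beta_l)=-w_{il}$.

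We apply Corollary \ref{pairings} (c) to the mutated seed. Since $c_l'=c_l$, equation \eqref{reflected} gives
$$w_{il}'=|(\beta_i-m\beta_k,\beta_l)|=|mr-w_{il}|.$$
If $m=1$ or $r=1$, then $mr=\max\{m,r\}$, and so $w'_{il}\leq\max\{w_{il},m,r\}$. If $m,r\geq2$, then $\beta_i>\beta_k$ by Proposition \ref{pivot} (a). In this case Lemma \ref{roots} (b) gives $w_{il}\geq mr/2$, and so $w'_{il}\leq w_{il}$. Thus \eqref{nonexp} holds.

(b) If the root $\beta_i-m\beta_k$ is positive, then $i$ keeps its colour and $\beta_i'<\beta_i$. Otherwise $i$ changes its colour and $\beta_i'=m\beta_k-\beta_i$. We then need $\beta_i>(m-1)\beta_k$. This is clear for $m=1$. For $m\geq2$, it follows from Proposition \ref{pivot} (a) and Lemma \ref{roots} (a).
\end{proof}

\section{Descent to acyclic quivers}

It remains to show that mutating at pivots eventually returns us to the initial seed. We obtain the following refinement of Theorem \ref{intro-main}.

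\begin{theorem}\label{main}
Start from any seed, and mutate at an arbitrary pivot as long as there is a red vertex.
\begin{itemize}
\item[(a)] The process stops after finitely many steps. It ends at the initial seed, up to renumbering the vertices.
\item[(b)] Every step is non-expanding.
\item[(c)] At every step, each of the new roots $\beta_i'$ satisfies $\beta_i'\leq\beta_j$ for one of the old roots $\beta_j$.
\end{itemize}
\end{theorem}

Since a pivot can be green, the number of red vertices need not decrease, and $\TT$ can become larger. Instead, we attach to a seed the non-negative integer
$$\Psi:=\sum_{x\text{ red}}(n+1)^{d_x},\qquad\text{where }d_x:=\dim_KM_x.$$

\begin{lemm}\label{potential}
The mutation at a pivot $k$ strictly decreases $\Psi$.
\end{lemm}

\begin{proof}
Only the $c$-vectors of $k$ and of its moving neighbours change, and $\beta_k'=\beta_k$.

Suppose that $k$ is red. Then $k$ becomes green, so $\Psi$ loses the term $(n+1)^{d_k}$. The moving neighbours are green by Proposition \ref{pivot} (a). By Proposition \ref{estimate} (b), each of them which becomes red contributes at most $(n+1)^{d_k-1}$. There are at most $n-1$ of them, so $\Psi$ decreases.

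Suppose that $k$ is green, and let $k\to p$ be a critical arrow. Then $n\geq2$ and $d_k<d_p$. The moving neighbours are red, and $p$ is one of them. By Proposition \ref{estimate} (b), each of them either becomes green or stays red with a smaller root. Thus none of their contributions increases. The only new red vertex is $k$. Before the mutation, $k$ and $p$ together contribute $(n+1)^{d_p}$. Afterwards, they contribute at most $2(n+1)^{d_p-1}$, which is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A seed with a red vertex has a pivot. By Lemma \ref{potential}, the process therefore reaches a seed with no red vertex, which is the initial seed up to renumbering. This proves (a). Parts (b) and (c) follow from Proposition \ref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
After renumbering its vertices, $R$ is obtained from $Q$ by a sequence of mutations. Performing the same mutations on the initial seed gives a seed with quiver $R$. Now apply Theorem \ref{main}.
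\end{proof}

\begin{proof}[Proof of Corollary \ref{intro-cor}]
Let $Q$ be an acyclic quiver in the mutation class. By Theorem \ref{intro-main}, both $R$ and $R'$ can be mutated to quivers isomorphic to $Q$ through quivers of height at most $h$. We follow the first sequence and then, after renumbering, the reverse of the second. There are $(2h+1)^{\binom n2}$ quivers of height at most $h$ on the set $\{1,\dots,n\}$. Deleting the part of the sequence between any two occurrences of the same quiver gives the bound on the length.
\end{proof}

\begin{remk}\label{remk FT}
Consider a non-expanding mutation at $k$ and a path $i\to k\to j$ of two multiple arrows. We have $w_{ij}+w_{ij}'\geq w_{ik}w_{kj}$. If $w'_{ij}>w_{ij}$, this would give
$$w_{ij}'>w_{ik}w_{kj}/2\geq\max\{w_{ik},w_{kj}\},$$
contradicting \eqref{nonexp}. Hence $w'_{ij}\leq w_{ij}$.

Now suppose that all weights of $Q$ are at least two. A mutation does not change the weights at the mutated vertex. By descending induction along the sequence of Theorem \ref{intro-main}, all weights of each $R_t$ are at least two, and no step increases any of them. This recovers Theorem \ref{intro-FT}.
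\end{remk}

The next examples show that the height cannot be replaced by the individual weights or by their sum, and that the hypothesis of Corollary \ref{intro-cor} is needed.

\begin{exam}\label{exam sharp}
\begin{itemize}
\item[(a)] The oriented $4$-cycle with all weights equal to one is mutation equivalent to a Dynkin quiver of type $D_4$. Each of its mutations creates a fifth arrow. So every route to an acyclic quiver begins by increasing a weight, and also the total number of arrows.
\item[(b)] Let $R$ be the oriented $4$-cycle
$$1\xrightarrow{\ 3\ }2\xrightarrow{\ 4\ }3\xrightarrow{\ 6\ }4\xrightarrow{\ 8\ }1,$$
where the labels are the weights. The mutation at $1$ creates $24$ arrows from $4$ to $2$, and a further mutation at $3$ cancels them. The result is $R^{\mathrm{op}}$, which has height $8$ and is not isomorphic to $R$. On the other hand, the four mutations of $R$ have heights $24$, $12$, $24$ and $48$. Hence $R$ cannot be joined to $R^{\mathrm{op}}$ through quivers of height at most $8$. The same list of heights shows, by Theorem \ref{intro-main}, that $R$ is not mutation-acyclic.
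\end{itemize}
\end{exam}

We finish with the answer to Question \ref{question}. For four vertices, the implication from (i) to (iii) is the height conjecture of \cite{AHJL}, and (iii) involves only the $O(\hgt(R)^6)$ quivers anticipated there.

\begin{cor}\label{conj}
For a quiver $R$ with any number of vertices, the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is mutation-acyclic.
\item[(ii)] A sequence of non-expanding mutations takes $R$ to an acyclic quiver.
\item[(iii)] $R$ can be mutated to an acyclic quiver through quivers of height at most $\hgt(R)$.
\end{itemize}
Moreover, an acyclic quiver has the smallest height in its mutation class.
\end{cor}

\begin{proof}
Theorem \ref{intro-main} shows that (i) implies (ii), and it also gives the last assertion. A non-expanding mutation does not increase the height, so (ii) implies (iii). Finally, (iii) implies (i) by definition.
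\end{proof}

\begin{thebibliography}{AHJL}

\bibitem[AHJL]{AHJL} K.~T.~K.~Armstrong-Williams, E.~Hirst, B.~Jackson, K.-H.~Lee, \emph{Mutation-acyclicity in rank four is decidable but not semialgebraic}, arXiv:2610.36179.

\bibitem[ABBS]{ABBS} I.~Assem, M.~Blais, T.~Br\"ustle, A.~Samson, \emph{Mutation classes of skew-symmetric $3\times3$-matrices}, Comm. Algebra 36 (2008), 1209--1220.

\bibitem[BDP]{BDP} T.~Br\"ustle, G.~Dupont, M.~P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014), 4547--4586.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993), 117--124.

\bibitem[FT]{FT} A.~Felikson, P.~Tumarkin, \emph{Acyclic cluster algebras, reflection groups, and curves on a punctured disc}, Adv. Math. 340 (2018), 855--882.

\bibitem[FN]{FN} S.~Fomin, S.~Neville, \emph{Long mutation cycles}, arXiv:2304.11505.

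\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[Fu]{Fu} X.~Fu, \emph{Coxeter groups, imaginary cones and dominance}, Pacific J. Math. 262 (2013), 339--363.

\bibitem[HR]{HR} D.~Happel, C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[IT]{IT} C.~Ingalls, H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009), 1533--1562.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[MT]{MT} Y.~Mizuno, H.~Thomas, \emph{Torsion pairs for quivers and the Weyl groups}, Selecta Math. (N.S.) 26 (2020).

\bibitem[R]{R} C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

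\bibitem[Se]{Se} A.~I.~Seven, \emph{Cluster algebras and symmetric matrices}, Proc. Amer. Math. Soc. 143 (2015), 469--478.

\bibitem[So]{So} D.~Soukup, \emph{Complexity of quiver mutation equivalence}, arXiv:2306.03232.

\bibitem[ST]{ST} D.~Speyer, H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, quivers and representations, Abel Symp. 8, Springer, 2013, 275--298.

\bibitem[W]{W} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
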